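\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\GEP}{\mathrm{GEP}}

\begin{document}

\title{A short proof of Laczkovich's theorem on decomposable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laczkovich characterized the generalized exponential polynomials as the
continuous functions $f$ for which $f(x_1+\dots+x_n)$ is decomposable for some
$n\ge 2$. We give a short, self-contained proof, which also determines the least
order of a decomposition. The proof works on every commutative topological
semigroup with unit. If the semigroup has exponentials with zeros, then the
original statement can fail, and the same proof gives its correct form.
\end{abstract}

\section{Introduction and main results}

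A complex valued function $F(x_1,\dots,x_n)$ is said to be \emph{decomposable of
order $k$} if
\[
F(x_1,\dots,x_n)=\sum_{i=1}^k
u_i\bigl((x_j)_{j\in E_i}\bigr)\cdot v_i\bigl((x_j)_{j\notin E_i}\bigr),
\]
where $E_1,\dots,E_k$ are nonempty proper subsets of $\{1,\dots,n\}$, and $u_i$,
$v_i$ are arbitrary complex valued functions. For $F(x_1,x_2)=f(x_1+x_2)$ this
is the Levi-Civita equation.

Shulman \cite[Theorem 6]{Sh} showed that \emph{if $f$ is continuous on a
topological semigroup with unit and $f(x_1\cdots x_n)$ is decomposable, then the
translates of $f$ by any finitely generated subsemigroup span a finite
dimensional space.} In the commutative case Laczkovich \cite{L} reached the
stronger conclusion that \emph{$f$ is a generalized exponential polynomial whose
degree is at most the order of the decomposition.} His proof, the only one known
to us, refines Shulman's induction on $n$. It rests on a proposition and four
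lemmas, on Djokovi\'c's theorems on generalized polynomials, and on the
description of the finite dimensional translation invariant spaces.

The purpose of this note is to replace all this by a count of linear equations
and an elementary lemma on commutative algebras. No result from the papers we
cite is used in the proofs. We begin with the definitions.

Throughout, $(G,+)$ is a commutative topological semigroup with unit $0$, and
$C(G)$ is the space of continuous functions $G\to\C$. We write
$T_hf(x)=f(x+h)$, $I=T_0$ and $\Delta_h=T_h-I$, and we let $V_f$ be the space
spanned by the functions $T_hf$ $(h\in G)$. The class $\GP$ of \emph{generalized
polynomials} consists of those $p\in C(G)$ for which there is a $d\ge0$ with
$\Delta_{h_1}\cdots\Delta_{h_d}p=0$ for all $h_1,\dots,h_d\in G$. The least such
$d$ is $1+\deg p$. An \emph{exponential} is a function $m\in C(G)$ with $m(0)=1$
and $m(x+y)=m(x)m(y)$. The class $\GEP$ of \emph{generalized exponential
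polynomials} consists of the finite sums $\sum p_im_i$, where $p_i\in\GP$ and
the $m_i$ are exponentials.

For an exponential $m$, let $\Delta_{m,h}=T_h-m(h)I$. We call $g\in C(G)$ an
\emph{$m$-monomial}, or simply a \emph{monomial}, if for some $d\ge0$
\begin{equation}\label{e1}
\Delta_{m,h_1}\cdots\Delta_{m,h_d}\,g=0\qquad(h_1,\dots,h_d\in G).
\end{equation}
The least such $d$ is the \emph{height} of $g$. These modified differences, and
the description of monomials by the operators annihilating them, come from the
work of Sz\'ekelyhidi and of Almira and Sz\'ekelyhidi; see \cite{Sz,AS}.
Iterating the identity $\Delta_{m,h}(pm)=m(h)\cdot m\cdot\Delta_hp$, we get
\begin{equation}\label{e2}
\Delta_{m,h_1}\cdots\Delta_{m,h_d}(pm)
=m(h_1)\cdots m(h_d)\cdot m\cdot\Delta_{h_1}\cdots\Delta_{h_d}p .
\end{equation}
So if $p\in\GP$, then $pm$ is an $m$-monomial of height at most $1+\deg p$.
Moreover, \emph{if $m$ has no zeros, then the $m$-monomials of height $d$ are
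exactly the functions $pm$ with $p\in\GP$ and $1+\deg p=d$}; to see this, take
$p=g/m$ in \eqref{e2}.

\begin{theorem}\label{t1}
Let $f\in C(G)$, and consider the following statements.
\begin{enumerate}[{\rm (i)}]
\item $f(x_1+\dots+x_n)$ is decomposable for some $n\ge2$.
\item $f$ is a finite sum of monomials.
\item $f\in\GEP$.
\end{enumerate}
Then {\rm (i)} and {\rm (ii)} are equivalent, and both follow from {\rm (iii)}.
If the exponentials belonging to $V_f$ have no zeros, then all three are
equivalent.
\end{theorem}

The condition on zeros is automatic on groups, since $m(x)m(-x)=1$. It is also
automatic on convex cones in topological vector spaces, since $m(x)=m(x/N)^N$
and $m(x/N)\to1$.

In \cite[Theorem 1]{L} the equivalence of (i) and (iii) is stated without this
condition. However, the proof of \cite[Lemma 5(ii)]{L} divides by an
exponential, and \emph{the unrestricted statement is false.} Indeed, let
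$G=\{0,1,2,\dots\}$, and let $\delta_j$ be the indicator function of $\{j\}$.
Then $\delta_1$ satisfies (i), because
\[
\delta_1(x+y)=\delta_1(x)\delta_0(y)+\delta_0(x)\delta_1(y).
\]
The exponentials on $G$ are $\delta_0$ and the functions $\lambda^x$
$(\lambda\ne0)$. Suppose that
$\delta_1(x)=c\,\delta_0(x)+\sum p_i(x)\lambda_i^x$, where $p_i\in\GP$ and
$\lambda_i\neq0$, and put $Q(t)=\prod(t-\lambda_i)^{1+\deg p_i}$. By \eqref{e2}
and $T_1\delta_0=0$, the operator $Q(T_1)T_1$ annihilates the right hand side.
But it maps $\delta_1$ to $Q(T_1)\delta_0=Q(0)\delta_0\ne0$. Hence
$\delta_1\notin\GEP$, and this remains so if exponentials are required by
definition to have no zeros. (It is known that zeros of exponentials give rise
to additional solutions of Levi-Civita equations; see Ebanks \cite{E}.)

Thus (i)$\iff$(ii) is the form of Laczkovich's theorem that holds for every $G$.
Nothing is lost by this change. If the original statement is true on a given
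$G$, then every monomial on $G$ belongs to $\GEP$, so (ii) and (iii) describe
the same functions.

To state the quantitative results, we need the fact that monomials belonging to
distinct exponentials $m_1,\dots,m_s$ are independent. Suppose that
$g_1+\dots+g_s=0$, where $g_j$ is an $m_j$-monomial of height at most $d$. Fix
$i$, and for each $j\ne i$ pick $h_j$ with $m_j(h_j)\ne m_i(h_j)$. On the space
of $m_i$-monomials of height at most $d$, the operator $\Delta_{m_j,h_j}$ is
invertible, being a nonzero scalar plus the nilpotent operator
$\Delta_{m_i,h_j}$. Applying $\prod_{j\ne i}\Delta_{m_j,h_j}^d$ to the sum, we
get $g_i=0$.

Consequently, a sum of monomials can be written in just one way as
\begin{equation}\label{e3}
f=g_1+\dots+g_s,
\end{equation}
where $g_i$ is a nonzero $m_i$-monomial and $m_1,\dots,m_s$ are distinct. Let
$H(f)$ be the sum of the heights of $g_1,\dots,g_s$. If the $m_i$ have no zeros,
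then $g_i=p_im_i$ and $H(f)=\sum(1+\deg p_i)$. In this case the degree $\deg f$
used in \cite{L} is $H(f)-1$ if $f=0$ or some $m_i$ is identically $1$, and is
$H(f)$ otherwise.

We have already seen that (iii) implies (ii) in Theorem \ref{t1}. The next
result, which corresponds to \cite[Theorem 2]{L}, shows that (ii) implies (i).

\begin{theorem}\label{t2}
Let $f$ be as in \eqref{e3}, and let $d_i$ be the height of $g_i$. Then
$f(x_1+\dots+x_n)$ is decomposable of order $H(f)$ whenever
$n\ge\max(2,d_1,\dots,d_s)$.
\end{theorem}

\begin{proof}
Decompositions can be added, so we may assume that $f$ is an $m$-monomial of
height $d\ge1$. Put $y=x_{d+1}+\dots+x_n$ (with $y=0$ if $n=d$), and multiply
out the left hand side of
\[
\bigl(T_{x_1}-m(x_1)I\bigr)\cdots\bigl(T_{x_d}-m(x_d)I\bigr)f(y)=0.
\]
One of the terms is $f(x_1+\dots+x_n)$. Each of the others is, for some
$j\le d$, the product of $m(x_j)$ and a function not involving $x_j$. Assigning
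each term to one such $j$, we obtain
$f(x_1+\dots+x_n)=\sum_{j=1}^d m(x_j)\,v_j$, where $v_j$ does not depend on
$x_j$.
\end{proof}

For $m=1$ this expansion is a known derivation of Aichinger's equation; see
\cite[Section 1.1]{A}. The remaining assertions of Theorem \ref{t1} are
contained in the following counterpart of \cite[Theorem 3]{L}.

\begin{theorem}\label{t3}
Let $f\in C(G)$, $n\ge2$, and suppose that $f(x_1+\dots+x_n)$ is decomposable of
order $k$. Then $f$ has the form \eqref{e3}, where $m_1,\dots,m_s\in V_f$ and
$H(f)\le k$. If these exponentials have no zeros, then $f=\sum_{i=1}^s p_im_i$
with $p_i\in\GP$, and
\[
\deg f\le\sum_{i=1}^s(1+\deg p_i)\le k.
\]
\end{theorem}

By Theorems \ref{t2} and \ref{t3}, the least order of a decomposition of
$f(x_1+\dots+x_n)$ is exactly $H(f)$ for every $n\ge\max(2,d_1,\dots,d_s)$. When
some $m_i$ is identically $1$, this improves the bound $\deg f\le k$ of \cite{L}
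by one. Section 2 contains two lemmas, and Theorem \ref{t3} is deduced from them
in Section 3.

\section{Lemmas}

Let $R$ be the linear span of the operators $T_h$ $(h\in G)$, acting on all
functions $G\to\C$. It is a commutative algebra with unit $I$. The operators
$T_h$ form a basis of $R$, since
$\bigl(\sum c_hT_h\bigr)\phi(0)=\sum c_h\phi(h)$ for every function $\phi$.

The first lemma is the main step. Apart from the bound on the degree, it also
follows from Shulman's theorem. Our proof makes one factor of each product
$u_iv_i$ vanish, at the cost of one linear condition per product. This device is
familiar from the study of tensors, where the least order of a decomposition is
Naslund's partition rank \cite{N}; compare the lower bounds for that rank in
\cite{Lo} and \cite{KMZ}. The point here is to solve these conditions within the
polynomials of a single operator.

\begin{lemma}\label{l1}
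Suppose that $f(x_1+\dots+x_n)$ is decomposable of order $k$. Then for every
$a\in R$ there is a nonzero polynomial $P\in\C[t]$ of degree at most $k$ such
that $P(a)f=0$.
\end{lemma}

\begin{proof}
Identifying $x\in G$ with the basis element $T_x$, we extend $u_i$ and $v_i$ to
multilinear forms on $R$. Then
\begin{equation}\label{e4}
(a_1\cdots a_nf)(0)=\sum_{i=1}^k
u_i\bigl((a_j)_{j\in E_i}\bigr)\cdot v_i\bigl((a_j)_{j\notin E_i}\bigr)
\qquad(a_1,\dots,a_n\in R),
\end{equation}
because the two sides are multilinear and agree on basis elements. As the roles
of $u_i$ and $v_i$ are symmetric, we can arrange that no $E_i$ contains $n$. Let
$k_j$ be the number of indices $i$ with $\max E_i=j$, so that
$k_1+\dots+k_{n-1}=k$.

For $j=1,\dots,n-1$ in turn, we choose a nonzero polynomial $P_j$ of degree at
most $k_j$ and put $a_j=P_j(a)$. Once $a_1,\dots,a_{j-1}$ are fixed, the
conditions
\[
u_i\bigl((a_l)_{l\in E_i}\bigr)=0\qquad\text{for all $i$ with }\max E_i=j
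\]
are $k_j$ homogeneous linear equations in the $k_j+1$ coefficients of $P_j$. We
take for $P_j$ any nonzero solution.

With these choices every factor $u_i$ in \eqref{e4} is zero, whatever $a_n$ is.
Taking $a_n=T_x$, we find that $(a_1\cdots a_{n-1}f)(x)=0$ for all $x\in G$. So
$P=P_1\cdots P_{n-1}$ has the required properties.
\end{proof}

The second lemma is standard commutative algebra (for algebraic algebras of
bounded degree in general, see Jacobson \cite{J}). We include the proof.

\begin{lemma}\label{l2}
Let $A\ne\{0\}$ be a commutative complex algebra with unit, in which every
element is a root of a nonzero polynomial of degree at most $k$. Then there are
nonzero elements $e_1,\dots,e_s\in A$ with sum $1$, distinct unital algebra
homomorphisms $\chi_1,\dots,\chi_s\colon A\to\C$, and positive integers
$d_1,\dots,d_s$ with sum at most $k$, such that for every $i$
\begin{equation}\label{e5}
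\bigl(a_1-\chi_i(a_1)\bigr)\cdots\bigl(a_{d_i}-\chi_i(a_{d_i})\bigr)\,e_i=0
\qquad(a_1,\dots,a_{d_i}\in A).
\end{equation}
\end{lemma}

\begin{proof}
Consider any representation $1=e_1+\dots+e_s$ by nonzero idempotents with
$e_ie_j=0$ $(i\ne j)$; there is one with $s=1$. Then $A$ is the direct product
of the algebras $e_iA$, whose units are the $e_i$. Let $b_i\in e_iA$ be
nilpotent of index $r_i$; that is, $r_i$ is the least positive integer with
$b_i^{r_i}=0$. If $\lambda_1,\dots,\lambda_s\in\C$ are distinct, then
$\lambda_ie_i+b_i$ has minimal polynomial $(t-\lambda_i)^{r_i}$ in $e_iA$, and
so $\sum(\lambda_ie_i+b_i)$ has minimal polynomial $\prod(t-\lambda_i)^{r_i}$ in
$A$. Hence
\begin{equation}\label{e6}
r_1+\dots+r_s\le k.
\end{equation}

Taking all $b_i=0$ we get $s\le k$, so we can fix a representation with $s$
maximal. Then $e_iA$ contains no idempotent $e\ne0,e_i$, as otherwise $e_i$
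could be replaced by $e$ and $e_i-e$. It follows that the minimal polynomial
$\mu$ of an element of $e_iA$ has only one root. Indeed, that element and $e_i$
generate a subalgebra isomorphic to $\C[t]/(\mu)$, and two distinct roots would
yield such an idempotent by the Chinese remainder theorem. Therefore
$e_iA=\C e_i\oplus N_i$, where $N_i$ is the ideal of nilpotent elements of
$e_iA$.

Let $\chi_i$ be the composite map $A\to e_iA\to e_iA/N_i=\C$. Then
$(a-\chi_i(a))e_i\in N_i$ for every $a\in A$. The $\chi_i$ are distinct, since
$\chi_i(e_i)=1$ and $\chi_j(e_i)=0$ for $j\ne i$. By \eqref{e6}, there is a
largest index $d_i$ among the elements of $N_i$, and $d_1+\dots+d_s\le k$.
Finally, let $d=d_i$ and $c_1,\dots,c_d\in N_i$. Then
$(t_1c_1+\dots+t_dc_d)^d=0$ for all $t_1,\dots,t_d\in\C$, so the coefficient
$d!\,c_1\cdots c_d$ of $t_1\cdots t_d$ is zero. With $c_j=(a_j-\chi_i(a_j))e_i$
this gives \eqref{e5}.
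\end{proof}

\section{Proof of Theorem \ref{t3}}

The case $f=0$ is trivial (take $s=0$), so let $f\ne0$. Let $A$ be the algebra
obtained by restricting the operators of $R$ to the invariant space
$V_f=Rf\subset C(G)$. By commutativity, an element of $A$ that annihilates $f$
is zero. Thus Lemma \ref{l1} shows that $A$ satisfies the hypothesis of Lemma
\ref{l2}. With $e_i$, $\chi_i$ and $d_i$ as in that lemma, put
\[
g_i=e_if,\qquad m_i(h)=\chi_i\bigl(T_h|_{V_f}\bigr)\quad(h\in G).
\]
Then $g_1,\dots,g_s$ are nonzero elements of $V_f$ with sum $f$. We have
$m_i(0)=1$ and $m_i(x+y)=m_i(x)m_i(y)$, and the $m_i$ are distinct because the
translations span $A$. Taking $a_j=T_{h_j}|_{V_f}$ in \eqref{e5} and applying
the result to $f$, we get
\[
\Delta_{m_i,h_1}\cdots\Delta_{m_i,h_{d_i}}\,g_i=0
\qquad(h_1,\dots,h_{d_i}\in G).
\]

It remains to show that $m_i\in V_f$, which also gives the continuity of $m_i$.
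Choose a nonzero function of the form
$\phi=\Delta_{m_i,h_1}\cdots\Delta_{m_i,h_r}\,g_i$ with $r$ as large as possible
$(0\le r<d_i)$. Then $\phi\in V_f$, and $\phi(x+h)=m_i(h)\phi(x)$ for all
$x,h\in G$. Setting $x=0$ gives $\phi=\phi(0)m_i$. Hence $\phi(0)\ne0$ and
$m_i\in V_f$.

So $m_i$ is an exponential, $g_i$ is an $m_i$-monomial of height at most $d_i$,
and $H(f)\le d_1+\dots+d_s\le k$. If the $m_i$ have no zeros, then \eqref{e2}
shows that $p_i=g_i/m_i$ belongs to $\GP$ and that $1+\deg p_i\le d_i$. This
proves the last assertion of the theorem. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{A} J. M. Almira, Polynomial maps on the monoid of words,
arXiv:2606.05077 (2026).

\bibitem{AS} J. M. Almira and L. Sz\'ekelyhidi, Montel-type theorems for
exponential polynomials, \emph{Demonstr. Math.} \textbf{49} (2016), 197--212.

\bibitem{E} B. Ebanks, A Levi--Civita equation on monoids, two ways,
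\emph{Ann. Math. Sil.} \textbf{36} (2022), 151--166.

\bibitem{J} N. Jacobson, Structure theory for algebraic algebras of bounded
degree, \emph{Ann. of Math.} \textbf{46} (1945), 695--707.

\bibitem{KMZ} S. Kopparty, G. Moshkovitz and J. Zuiddam, Geometric rank of
tensors and subrank of matrix multiplication, \emph{Discrete Anal.} (2023),
Paper No.~1.

\bibitem{L} M. Laczkovich, A characterization of generalized exponential
polynomials in terms of decomposable functions, arXiv:1812.06434 (2018).
(Statements and numbering are quoted from the arXiv version.)

\bibitem{Lo} S. Lovett, The analytic rank of tensors and its applications,
\emph{Discrete Anal.} (2019), Paper No.~7.

\bibitem{N} E. Naslund, The partition rank of a tensor and $k$-right corners in
$\mathbb{F}_q^n$, \emph{J. Combin. Theory Ser. A} \textbf{174} (2020), 105190.

\bibitem{Sh} E. Shulman, Decomposable functions and representations of
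topological semigroups, \emph{Aequationes Math.} \textbf{79} (2010), 13--21.

\bibitem{Sz} L. Sz\'ekelyhidi, Characterization of exponential polynomials on
commutative hypergroups, \emph{Ann. Funct. Anal.} \textbf{5} (2014), no.~2,
53--60.

\end{thebibliography}

\end{document}
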